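\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
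\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\textbf{On the Failure of Integrability on Metric Graphs:\\[2mm] Energy Cascades for the Cubic Schr\"odinger Equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask whether an inverse scattering method on a finite graph can produce conservation laws that confine the solutions, as it does on the circle. Generically it cannot. Take any finite connected simple graph with at least two edges. For a residual set of edge lengths and Kirchhoff weights, and for every $s>1$, the focusing and the defocusing cubic nonlinear Schr\"odinger equations have regular solutions whose $H^s$ norm is arbitrarily small at first and arbitrarily large later. A single vertex joining two edges is enough. The energy is carried to high frequencies by a chain of three-wave resonances, which exist only because the vertices break the conservation of momentum.
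\end{abstract}

\section{Introduction}

Two things are expected of an integrable PDE. Its solutions should be recoverable from spectral data, and enough of these data should be conserved to confine each solution for all time. The cubic nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\partial_tq+\partial_x^2q-2g|q|^2q=0\,,\qquad g\in\RR\setminus\{0\}\,,
\end{equation}
has both properties on the line and on the circle \cite{ZS,FT}. In particular, its conservation laws bound every Sobolev norm of integer order in terms of the same norm of the initial datum. The use of \eqref{nls} as a model for waves on networks \cite{Noja} raises the question of what survives on a metric graph.

For the first property, an answer was given by Caudrelier \cite{Caud}. He extended the unified transform of Fokas \cite{Fokas} to star graphs: the solution is obtained from a Riemann--Hilbert problem once vertex values obeying the global relation are known. He also proposed to build, along the same lines, an inverse scattering theory for all finite connected graphs. For the second property there are only partial results. Sobirov et al.\ \cite{Sob} found weighted vertex conditions under which all the classical conservation laws hold along special solutions, and the linearizable cases of \cite{Caud} also restrict the initial data. For general solutions, it was not known whether some substitute for the higher conservation laws exists.

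We show here that on a generic compact graph there is none, for a dynamical reason: the equation transfers energy to high frequencies without any a priori bound. This is the phenomenon that Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} discovered on the two-dimensional torus. We know of no earlier result of this kind for \eqref{nls} on a one-dimensional domain.

\paragraph{Summary of the results:} The main result is Theorem \ref{main}, and Corollary \ref{nolaw} is its consequence for inverse scattering. The mechanism is as follows. Near a constant solution the nonlinearity is quadratic. A vertex then lets two waves of frequencies $k$ and $l$ merge into a wave of frequency $\sqrt{k^2+l^2}$, at a rate computed in Lemma \ref{coupling}. We link many such mergers into a chain of right triangles with a common inradius. Because the inradius is common, one weight tunes all the links at once. Proposition \ref{transport} sends a wave packet along the chain, and Proposition \ref{stability} shows that a true solution follows it.

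\medskip
The model and the theorem are presented in Section \ref{model}. Section \ref{mapping} turns the problem into a three-wave system, and Section \ref{chain} constructs and analyses the chain. The proof is completed in Section \ref{synthesis}. Section \ref{compare} compares the result with earlier work, and the last section lists what remains open. Two auxiliary lemmas are proved in the appendix.

\section{The Model and the Main Theorem}\label{model}

Let $\cG$ be a finite connected graph with $N\ge2$ edges and with no loops or multiple edges. Each edge $e$ is an interval $[0,\ell_e]$ and carries a weight $w_e>0$. We solve \eqref{nls} on every edge, with the weighted Kirchhoff conditions
\begin{equation}\label{kirchhoff}
q\ \text{is continuous at }v\,,\qquad \sum_{e\ni v}w_e\,\partial_eq(v)=0
\end{equation}
at every vertex $v$. Here $\partial_e$ is the derivative pointing into $e$. At a free end, \eqref{kirchhoff} is the Neumann condition. We write
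\[
\av f=\Big(\sum_ew_e\ell_e\Big)^{-1}\sum_ew_e\int_ef\,dx\,,\qquad \|f\|^2=\av{|f|^2}\,.
\]
The operator $H=-\partial_x^2$ is self-adjoint on the space $\cD$ of functions that are $H^2$ on each edge and satisfy \eqref{kirchhoff}. Both $\cD$ and the form domain of $H$ are algebras. The mass $\|q\|^2$ and the energy $\|\partial_xq\|^2+g\av{|q|^4}$ are conserved, so the problem is globally well posed in both spaces.

We denote by $\|\cdot\|_s$ the norm of $H^s(\cG)=\bigoplus_eH^s(0,\ell_e)$. To be definite, we rescale each edge to $[0,1]$, apply Stein's extension operator and take the norm of $H^s(\RR)$.

If $f$ is smooth on each closed edge, let $f^{[j]}$ be the value of $\partial_t^jq(0)$ computed formally from \eqref{nls} with $q(0)=f$. We call $f$ \textit{$m$-compatible} if $f^{[0]},\dots,f^{[m]}\in\cD$. In that case the time-differentiated equations, which are linear in the highest derivative, give $\partial_t^jq\in C(\RR;\cD)$ for $j\le m$. By \eqref{nls} it follows that $q\in C(\RR;H^{2m+2}(\cG))$.

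\begin{theorem}\label{main}
There is a dense $G_\delta$ set $\cR\subset(0,\infty)^N\times(0,\infty)^N$ such that the following holds for all $(\ell,w)\in\cR$ and all $g\ne0$. For every $s>1$, all $\delta,K>0$ and every integer $m\ge0$, there are an $m$-compatible datum and a time $T>0$ such that the solution of \eqref{nls}, \eqref{kirchhoff} satisfies
\begin{equation}\label{explosion}
\|q(0)\|_s<\delta\,,\qquad \|q(T)\|_s>K\,.
\end{equation}
Moreover, for each fixed $\ell$ whose entries have rational ratios and are not all equal, the set $\{w:(\ell,w)\in\cR\}$ is a dense $G_\delta$.
\end{theorem}

Since $m$ is arbitrary, the growth is not a loss of regularity at the vertices. The range of $s$ is optimal, because the mass and the energy control $H^s$ for $s\le1$. The following consequence is immediate.

\begin{corollary}\label{nolaw}
Let $(\ell,w)\in\cR$, $s>1$ and $m\ge0$. No real functional, local or not, has all three of the following properties: it is conserved along solutions with $m$-compatible data, it is bounded above near $0$ in $H^s(\cG)$, and its sublevel sets are bounded in $H^s(\cG)$.
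\end{corollary}

\noindent\textit{Remark 1:} The smallest example is an interval made of two pieces of lengths $1$ and $2$. It is integrable when $w_1=w_2$. The theorem holds for a residual set of ratios $w_1/w_2$, hence for arbitrarily weak defects.

\section{Mapping the Problem to a Three-Wave System}\label{mapping}

From now until Section \ref{end}, the lengths are fixed integer multiples of some $h>0$ and are not all equal. We put $\Lambda=2\pi/h$. All estimates are locally uniform in $w$.

\subsection{Spectral analysis}

Let $(\varphi_a)$ be a real orthonormal basis of eigenfunctions of $H$ in the space of functions of mean zero, with $H\varphi_a=k_a^2\varphi_a$ and $k_a>0$. We call $a$ a mode and $k_a$ its frequency, and we write $f_a=\av{f\varphi_a}$.

We use the discrete reduction of von Below \cite{vB}. Cut every edge into pieces of length $h$. On the resulting set of vertices, let $P$ be the matrix that replaces $f(v)$ by the $w$-weighted average of $f$ over the neighbours of $v$. If $\sin kh\ne0$, the solution of $-\varphi''=k^2\varphi$ on a piece with end values $f,f'$ is
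\begin{equation}\label{interp}
\varphi(x)=\frac{f\sin k(h-x)+f'\sin kx}{\sin kh}\,.
\end{equation}
Thus $\ker(H-k^2)$ is isomorphic to $\ker(P-\cos kh)$. The matrix $P$ is similar to a symmetric one and has its spectrum in $[-1,1]$. The eigenvalues $\pm1$ are at most simple, and their presence does not depend on $w$. Write the other eigenvalues as $\cos\theta_jh$ with $0<\theta_j<\pi/h$. Then every frequency belongs to
\begin{equation}\label{branches}
\frac\pi h\ZZ\ \cup\ \bigcup_j(\pm\theta_j+\Lambda\ZZ)\,,
\end{equation}
and has multiplicity at most $2N$. So the $k_a$ are bounded below, and a unit interval contains a bounded number of them. On each edge $\varphi_a$ is a sinusoid of bounded amplitude. Hence the coefficients $G_{abc}=\av{\varphi_a\varphi_b\varphi_c}$ obey
\begin{equation}\label{Gbound}
|G_{abc}|\lesssim\big(1+\min_{\pm,\pm}|k_a\pm k_b\pm k_c|\big)^{-1}.
\end{equation}

Suppose that $\cos\theta h$, with $0<\theta<\pi/h$, is a simple eigenvalue of $P$, and fix an eigenvector. By \eqref{interp}, the eigenfunction of any positive frequency $k\in\theta+\Lambda\ZZ$ equals $C_e\cos(kx+\vartheta_e)$ on the edge $e$, with $C_e$ and $\vartheta_e$ independent of $k$. Integration by parts gives $2\|\varphi\|^2=\av{\varphi^2+k^{-2}\varphi'^2}=\av{C_e^2}$, so the normalisation is also independent of $k$. The same is then true of the number
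\begin{equation}\label{Gamma}
\Gamma=\Big(\sum_ew_e\ell_e\Big)^{-1}\sum_v\sum_{e\ni v}w_e\Big(\frac{\partial_e\varphi(v)}{k}\Big)^3,\qquad\|\varphi\|=1\,.
\end{equation}

\begin{lemma}\label{coupling}
For three modes with frequencies $k,l,k'\in\theta+\Lambda\ZZ$, the coefficient $G$ equals
\[
\frac{2\Gamma\,klk'}{4k^2l^2-(k^2+l^2-k'^2)^2}\,.
\]
\end{lemma}
\prf Near a vertex $v$, the three eigenfunctions have the form $\varphi(v)\cos kx+b_e\sin kx$, with the same coefficients and with $\sum_{e\ni v}w_eb_e=0$. Expand their product into four sinusoids and integrate. The end $v$ of the edge $e$ contributes
\[
\frac{3\varphi(v)^2b_e-b_e^3}{4(k+l+k')}+\frac{\varphi(v)^2b_e+b_e^3}4\Big(\frac1{k+l-k'}+\frac1{k-l+k'}+\frac1{l+k'-k}\Big).
\]
The last three denominators are congruent to $\theta$ modulo $\Lambda$, so they do not vanish. The terms linear in $b_e$ cancel in the weighted sum over $e\ni v$. Putting the cubic terms over a common denominator gives the formula.
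\finprf

\begin{definition}
The weight vector $w$ is regular if $P$ has a simple eigenvalue $\cos\theta h\in(-1,1)$ such that $\Gamma\ne0$ and $\partial\theta/\partial w_{e_0}\neq0$ for some edge $e_0$.
\end{definition}

\begin{lemma}\label{dense}
Regular weight vectors are dense in $(0,\infty)^N$.
\end{lemma}
The proof is in Appendix \ref{appA}.

\subsection{Removing the constant mode}

We use the reduction of Faou, Gauckler and Lubich \cite{FGL}. Put $\varepsilon=\|q\|$ and $\rho=2g\varepsilon^2$. As long as $\av q\ne0$, write
\begin{equation}\label{gauge}
q=\varepsilon e^{-i\Theta(t)}(A+u)\,,\qquad\av u=0\,,\qquad A=(1-\|u\|^2)^{1/2}.
\end{equation}
The mean of \eqref{nls} gives $\dot\Theta=\rho A^{-1}\Re\av{|A+u|^2(A+u)}$. With $\Pi f=f-\av f$, the rest of the equation reads
\begin{align}
i\partial_tu&=Hu+\rho\,\big(u+\bar u+\cN(u)\big)\,,\label{ueq}\\
\cN(u)&=A\,\Pi(u^2+2|u|^2)+\Pi(|u|^2u)-\|u\|^2(u+\bar u)-u\Re\av{u^2+2|u|^2+A^{-1}|u|^2u}\,.\nonumber
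\end{align}
For small $\rho$, the linear part is diagonalised by the Bogoliubov transformation \cite{Bog}
\[
z=\cB u=(1+2\rho H^{-1})^{1/4}\Re u+i(1+2\rho H^{-1})^{-1/4}\Im u\,.
\]
Since $\sum_ak_a^{-2}<\infty$, the real-linear maps $\cB^{\pm1}$ equal the identity plus $O(\rho)$, both on $L^2$ and on $L^\infty$. Equation \eqref{ueq} becomes
\begin{equation}\label{zeq}
i\partial_tz=\Omega z+\rho F(z)\,,\qquad F(z)=\cB^{-1}\cN(\cB^{-1}z)\,,
\end{equation}
where $\Omega\varphi_a=\Omega_a\varphi_a$ and
\begin{equation}\label{Omega}
\Omega_a=(k_a^4+2\rho k_a^2)^{1/2}=k_a^2+\rho+O(\rho^2k_a^{-2})\,.
\end{equation}
The map $F$ is real analytic on a fixed ball of continuous functions of mean zero, uniformly in $\rho$. It splits as $F=F_2+F_3$, with $F_2$ quadratic and
\begin{equation}\label{F3}
\|F_3(z)-F_3(z')\|\lesssim(\|z\|_\infty+\|z'\|_\infty)^2\,\|z-z'\|\,.
\end{equation}
With the notation $z^+=z$, $z^-=\bar z$, we have
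\begin{equation}\label{F2}
F_2(z)_a=\sum_{b,c}\sum_{\iota,\iota'=\pm}G_{abc}\,\pi_{abc}^{\iota\iota'}\,z_b^\iota z_c^{\iota'}\,,
\end{equation}
where $\pi^{--}=O(\rho)$ and the other three coefficients are $1+O(\rho)$.

We will need two elementary facts. First, the bound on the number of frequencies in a unit interval gives
\begin{equation}\label{sum}
\sup_{\lambda\in\RR}\ \sum_a\frac1{1+|\Omega_a-\lambda|}\lesssim1\,.
\end{equation}
Second,
\begin{equation}\label{Gres}
|\Omega_a\pm\Omega_b\pm\Omega_c|\le1\quad\Longrightarrow\quad|G_{abc}|\lesssim\frac1{\min(k_a,k_b,k_c)}\,.
\end{equation}
To see this, order the frequencies as $k_1\le k_2\le k_3$. We may assume that $k_1$ is large. Then $k_3^2=k_1^2+k_2^2+O(1)$, so $k_1+k_2-k_3\gtrsim k_1$, and \eqref{Gbound} applies.

The core of Theorem \ref{main} is the next statement.

\begin{proposition}\label{core}
Let $w_*$ be regular, let $\beta>0$, and let $I\subset(1+\beta,1+3\beta)$ be a compact interval. Fix $g\neq0$, $\delta$, $K$ and $m$. Then there are weights $w$ arbitrarily close to $w_*$ for which \eqref{explosion} holds, for each $s\in I$, with some $m$-compatible datum and some $T>0$.
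\end{proposition}

To prove it, let $w(p)$ be obtained from $w_*$ by adding $p$ to the weight of $e_0$. By Rellich's theorem \cite[Ch.~II]{Kato}, the $\theta_j(p)$ can be chosen analytic near $p=0$. Thus \eqref{branches} is a union of analytic \textit{branches} $k_a(p)$. The distinguished function $\theta(p)$ has $\theta'(0)\ne0$. The slopes $\sigma_a=k_a'(0)/\theta'(0)$ take their values in a \textit{finite} set $\Sigma$.

We will choose, in this order, large numbers $M$, $R$, $n$, a number $\xi_0$, and a frequency scale $L\to\infty$. Below, $O(\cdot)$, $o(\cdot)$ and $\lesssim$ refer to $L\to\infty$ and are uniform in $s\in I$. Their constants may depend on all the other choices.

\section{The Resonant Chain}\label{chain}

\subsection{Choice of the modes}

Let $M\ge2$ and $n$ be integers, and put $J=(M+1)n$. Given $\xi_0\in\sqrt2\,\QQ\cap[\sqrt n,\sqrt{2n}]$, define numbers in $\sqrt2\,\QQ$ by
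\begin{equation}\label{rec}
\zeta_j=\frac1{2\xi_j}\,,\qquad\xi_{j+1}=\xi_j+\zeta_j\,,\qquad0\le j<J\,.
\end{equation}
They are all distinct, and they satisfy
\begin{equation}\label{pyth}
(1+\xi_{j+1})^2=(1+\xi_j)^2+(1+\zeta_j)^2\,,\qquad n+j\le\xi_j^2\le2n+2j\,.
\end{equation}
Let $S$ be the set of labels $\bx_0,\dots,\bx_J,\by_0,\dots,\by_{J-1}$. Put $\xi(\bx_j)=\xi_j$ and $\xi(\by_j)=\zeta_j$.

Using the relations $\bx_{j+1}=\bx_j+\by_j$, any $d\in\ZZ^S$ reduces uniquely to a combination $r_*\bx_0+\sum_jr_j\by_j$. We call $r=[d]$ the \textit{class} of $d$. The classes of the elements of $S$ are the single $\by_j$ and the initial sums $\bx_0+\by_0+\dots+\by_{j-1}$. Hence the only relations $[i]+[i']=[i'']$ in $S$ are the defining ones. By \eqref{rec} and \eqref{pyth}, the quantities
\[
\Xi(r)=\sum_{i\in S}d_i\,\xi(i)\,,\qquad Q(r)=\sum_{i\in S}d_i\,(1+\xi(i))^2
\]
depend only on the class $r$ of $d$.

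\begin{lemma}\label{generic}
One can choose $\xi_0$ so that, for every $\sigma\in\Sigma$:
\begin{enumerate}
\item[(i)] $|1-\sigma|(1+\xi(i))\ne1$ for all $i\in S$;
\item[(ii)] $(1+\Xi(r))^2\ne\sigma^2Q(r)$ whenever $r=[d]$, with $\sum_i|d_i|\le6$, is not the class of an element of $S$.
\end{enumerate}
\end{lemma}
\prf The $\xi(i)$ are nonconstant rational functions of $\xi_0$, so (i) excludes finitely many values. For (ii), it suffices to show that $(1+\Xi(r))^2-\sigma^2Q(r)$ vanishes identically in $\xi_0$ only if $r$ is the class of an element of $S$. Assume that it vanishes identically.

The function $\xi_j$ has a zero in $\mathbb C$. At this point the earlier $\xi_i$ are finite and nonzero, and the later ones are infinite. So $\zeta_j$ has a pole there, while $\xi_0$ and the other $\zeta_i$ are finite. The leading coefficient at the pole gives $r_j^2=\sigma^2r_j$, that is, $r_j\in\{0,\sigma^2\}$.

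Now let $\xi_0\to\infty$, so that every $\zeta_j=O(1/\xi_0)$. If $r_*=0$, the limit is $1=\sigma^2\sum_jr_j$. As the $r_j$ are integers, $r$ is then a single $\by_j$. If $r_*\ne0$, the coefficients of $\xi_0$ and $\xi_0^2$ give $\sigma^2=1$ and $r_*=1$. With $E=\{j:r_j=1\}$, the identity becomes
\[
\sum_{j\in E}2\zeta_j\Big(\xi_0+\sum_{i\in E,\ i<j}\zeta_i\Big)=|E|\,.
\]
For $\xi_0>0$ each term is at most $2\zeta_j\xi_j=1$, with equality only if $E$ contains all $i<j$. Hence $r$ is an initial sum.
\finprf

Fix such a $\xi_0$. Let $L=\sqrt2\,D\Lambda$, where $D$ runs over the multiples of an integer chosen so that $L\xi(i)\in\Lambda\ZZ$ for all $i\in S$. Since $\sqrt2$ is irrational, we can let $L\to\infty$ along a sequence such that the distance from $L-\theta(0)$ to $\Lambda\ZZ$ tends to zero. Consider the interval
\[
\cJ_L=\{\rho:\ L^{-2\beta}\le\rho\operatorname{sgn}g\le2L^{-2\beta}\}\,.
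\]
For $\rho\in\cJ_L$, put $\kappa=(L^2-\rho)^{1/2}$, and define $p=p_L(\rho)=o(1)$ by $\theta(p)\equiv\kappa$ modulo $\Lambda$. For the weights $w(p)$, the numbers
\[
k_i=\kappa+L\xi(i)\,,\qquad i\in S\,,
\]
are simple frequencies in $\theta(p)+\Lambda\ZZ$. We identify $S$ with the corresponding modes. A direct computation gives
\[
k_{\bx_j}^2+k_{\by_j}^2-k_{\bx_{j+1}}^2=\kappa^2-2L^2\xi_j\zeta_j=-\rho\,.
\]
Therefore the numbers $\omega_i=k_i^2+\rho$ satisfy
\begin{equation}\label{exact}
\omega_{\bx_{j+1}}=\omega_{\bx_j}+\omega_{\by_j}\quad(0\le j<J)\,,\qquad\Omega_i=\omega_i+O(\rho^2L^{-2})\,.
\end{equation}
All the links are thus tuned for every $\rho\in\cJ_L$. We use the remaining freedom in $\rho$ to avoid unwanted resonances. Write $d\cdot\Omega=\sum_{i\in S}d_i\Omega_i$.

\begin{lemma}\label{nonres}
There are $c_0,c_1>0$ such that, for all large $L$, some $\rho\in\cJ_L$ satisfies the following two conditions.
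\begin{enumerate}
\item[(N1)] $|d\cdot\Omega-\Omega_a|\ge c_1|\rho|$ for all $d$ with $\sum_i|d_i|\le6$ and all modes $a$, unless $a\in S$ and $[d]=[a]$.
\item[(N2)] $|\Omega_a-\Omega_i\pm\Omega_b|\ge|\rho|/(k_b\log^2L)$ for all $i\in S$ and all modes $a,b$ with $k_b<c_0L$.
\end{enumerate}
\end{lemma}
\prf We have $dp/d\rho=-1/(2\kappa\theta'(p))$. So, along any branch with $k_a\lesssim L$,
\begin{equation}\label{slope}
\frac{d\Omega_a}{d\rho}=1-\sigma_a\frac{k_a}L+o(1)\,.
\end{equation}
For $i\in S$ this equals $-\xi(i)+o(1)$. Call a divisor in (N1) or (N2) \textit{small} if its modulus is at most $1$ somewhere on $\cJ_L$. Only small divisors matter. By \eqref{slope}, a small divisor has modulus at most $2$ on all of $\cJ_L$. By \eqref{sum}, once the other indices are fixed, only $O(1)$ branches $a$ give a small divisor.

Consider (N1). If $[d]=[i]$ with $i\in S$, then $d\cdot\Omega=\Omega_i+o(1)$. As $\cos\theta h$ is a simple eigenvalue of $P$, we have $|\Omega_a-\Omega_i|\gtrsim L$ for $a\ne i$, and (N1) holds. For any other class $r=[d]$, we have $d\cdot\Omega=L^2Q(r)+o(1)$. A small divisor then requires $Q(r)\ge0$ and $k_a/L=\sqrt{Q(r)}+o(1)$. Its derivative is
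\[
-(1+\Xi(r))+\sigma_a\sqrt{Q(r)}+o(1)\,,
\]
which is bounded away from zero by Lemma \ref{generic}(ii). So (N1) fails on a set of measure $O(c_1L^{-2\beta})$. For small $c_1$ this is less than half of $\cJ_L$.

A small divisor in (N2) has $k_a/L=1+\xi(i)+O(c_0)+o(1)$. Its derivative is
\[
(1-\sigma_a)(1+\xi(i))\pm1+O(c_0)+o(1)\,.
\]
For small $c_0$ this is bounded away from zero, by Lemma \ref{generic}(i). So (N2) fails on a set of measure
\[
\lesssim\sum_{k_b<c_0L}\frac{L^{-2\beta}}{k_b\log^2L}\lesssim\frac{L^{-2\beta}}{\log L}\,.
\]
For large $L$, the two exceptional sets do not cover $\cJ_L$.
\finprf

\subsection{Transport along the chain}

By Lemma \ref{coupling}, the coefficient of the $j$-th link is
\begin{equation}\label{link}
G_{\bx_j\by_j\bx_{j+1}}=\frac{\Gamma\gamma_j+o(1)}{2L}\,,\qquad\gamma_j=\frac{1+\xi_{j+1}}{(1+\xi_j)(1+\zeta_j)}\,,
\end{equation}
where from now on $\Gamma\neq0$ denotes the value at $w_*$. From \eqref{rec} and \eqref{pyth}, we get $\frac12\le\gamma_j\le1$ and $|\gamma_{j+1}-\gamma_j|\le C/n$. In Section \ref{synthesis}, the amplitudes of the modes in $S$ will be governed by the real system
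\begin{equation}\label{toy}
X_j'=V_{j-1}X_{j-1}-V_jX_{j+1}\quad(0\le j\le J)\,,\qquad Y_j'=-\gamma_jX_jX_{j+1}\quad(0\le j<J)\,.
\end{equation}
Here $V_j=\gamma_jY_j$ and $X_{-1}=X_{J+1}=0$, and the prime denotes $d/d\tau$.

\begin{proposition}\label{transport}
For every $M$ there is $R$ such that, for all large $n$ and every $\xi_0\in[\sqrt n,\sqrt{2n}]$, system \eqref{toy} has a solution with
\[
\sum_jX_j(0)^2\le2\,,\qquad X_j(0)=0\ \ (j>n)\,,\qquad|Y_j(0)|\le2R\,,\qquad\sum_{j\ge Mn}X_j(\tau_*)^2\ge\frac14\,,
\]
where $\tau_*=Mn/(2R)$.
\end{proposition}
\prf Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. In this proof, $C$ and $c$ depend only on $\chi$, and $\|\cdot\|$ is the Euclidean norm. Take
\[
X_j(0)=n^{-1/2}\chi(j/n)\,,\qquad V_j(0)=R\,.
\]
We extend $V_j$ and $\gamma_j$ to $j=-1$ and $j=J$ by their neighbouring values; these entries only multiply zeros. The first equation reads $X'=\mathcal AX$ with $\mathcal A$ antisymmetric. So $\|X\|^2$ is conserved, and it is at most $2$ for large $n$. Put
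\[
(\nabla X)_j=X_{j-1}-X_{j+1}\,,\qquad y=\|\nabla X\|+1/n\,.
\]
Each parity class contains an index with $X_j^2\le4/n$, and $\sum_j|X_{j+1}^2-X_{j-1}^2|\le2\|X\|\|\nabla X\|$. Hence
\begin{equation}\label{supX}
\max_jX_j^2\le Cy\,.
\end{equation}

The Manley--Rowe quantities $Y_j^2+\sum_{i>j}X_i^2$ are also conserved. Thus
\[
V_j^2=R^2-\gamma_j^2\sum_{i>j}\big(X_i(\tau)^2-X_i(0)^2\big)\,.
\]
For large $R$, this and \eqref{supX} give $|V_j-R|\le C/R$ and $|V_j-V_{j-1}|\le Cy/R$. Since $X_j'=V_j(\nabla X)_j+(V_{j-1}-V_j)X_{j-1}$, we obtain
\begin{equation}\label{almostlinear}
\|X'-R\nabla X\|\le Cy/R\,.
\end{equation}
In particular, $\tilde y=\|X'\|/R+1/n$ is comparable to $y$ when $R$ is large.

Next, $X''=\mathcal AX'+\mathcal A'X$, where
\[
(\mathcal A'X)_j=X_j\big(\gamma_j^2X_{j+1}^2-\gamma_{j-1}^2X_{j-1}^2\big)\,.
\]
By \eqref{supX}, $\|\mathcal A'X\|\le Cy^2$. As $\mathcal A$ is antisymmetric, it follows that $\tilde y'\le C\tilde y^2/R$. Since $\tilde y(0)\le C/n$, we get $y\le C/n$ for $0\le\tau\le cRn$. This range contains $\tau_*$ once $R^2\ge M/(2c)$.

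Finally, let $\tilde X_j=n^{-1/2}\chi((j-2R\tau)/n)$. On $[0,\tau_*]$ it is supported in $0<j<J$, and $\|\tilde X'-R\nabla\tilde X\|\le CRn^{-3}$ by Taylor's formula. The matrix $\nabla$ is antisymmetric, so \eqref{almostlinear} gives
\[
\|X(\tau_*)-\tilde X(\tau_*)\|\le CM(R^{-2}+n^{-2})\le\tfrac14
\]
for large $R$ and $n$. The vector $\tilde X(\tau_*)$ is supported in $j\ge Mn$, and its norm tends to $1$ as $n\to\infty$. This proves the claim.
\finprf

\section{Synthesis: from the Chain to NLS}\label{synthesis}

Take $\rho$ from Lemma \ref{nonres}, with the corresponding weights $w(p)$, and put $\varepsilon=(\rho/2g)^{1/2}$. None of these depends on $s$. Given $s\in I$, the size of the modes in $S$ will be
\[
\eta=c_s\,\varepsilon^{-1}L^{-s},
\]
where $c_s$ is independent of $L$ and is chosen in Section \ref{end}. Thus $\eta$ is of order $L^{\beta-s}$. The condition $1+\beta<s<1+3\beta$ gives
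\begin{equation}\label{scales}
\eta L\log^2L\to0\,,\qquad\frac{\rho}{\eta L}\to0\,.
\end{equation}
The three-wave interaction acts at the rate $|\rho|\eta/L$. By \eqref{scales}, this dominates both the cubic terms, of rate $|\rho|\eta^2$, and the detuning $\rho^2/L^2$ in \eqref{exact}.

For functions that are smooth on each edge we use the scaled norms
\[
|f|_k=\max_{j\le k}L^{-j}\|\partial_x^jf\|_\infty\,.
\]
They are algebra norms up to constants independent of $L$.

\subsection{The approximate solution}

For $\alpha\in\mathbb C^S$ we look for polynomials in $(\alpha,\bar\alpha)$ of the form
\[
W(\alpha)=\sum_{i\in S}\alpha_i\varphi_i+\sum_{2\le|\mu|+|\nu|\le6}W_{\mu\nu}\,\alpha^\mu\bar\alpha^\nu\,,\qquad
\mathcal P_i(\alpha)=\sum_{\substack{2\le|\mu|+|\nu|\le6\\ [\mu-\nu]=[i]}}\mathcal P_{i,\mu\nu}\,\alpha^\mu\bar\alpha^\nu\,.
\]
We let $\alpha$ evolve by
\begin{equation}\label{alphaeq}
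i\dot\alpha_i=\Omega_i\alpha_i+\rho\,\mathcal P_i(\alpha)\,.
\end{equation}

\begin{lemma}\label{approx}
One can choose $\mathcal P_{i,\mu\nu}=O(1)$ and $W_{\mu\nu}\in\cD$ of mean zero so that the following holds. The coefficients of $U(\alpha)=\cB^{-1}W(\alpha)$ are $O(1)$ in every norm $|\cdot|_k$. Along small solutions of \eqref{alphaeq}, the residual
\[
\mathfrak r=i\partial_tU-HU-\rho\,(U+\bar U+\cN(U))
\]
satisfies $|\partial_t^j\mathfrak r|_k\lesssim|\rho|L^{2j}|\alpha|^7$ for all $j,k$. The quadratic coefficients of $\mathcal P_i$ are those of the same monomials in $F_2(\sum_{i'}\alpha_{i'}\varphi_{i'})_i$.
\end{lemma}
\prf Insert $W(\alpha)$ into \eqref{zeq}, use \eqref{alphaeq}, and match the monomials of degree at most $6$. This gives
\[
\big((\mu-\nu)\cdot\Omega-\Omega\big)W_{\mu\nu}+\rho\sum_{i\in S}\mathcal P_{i,\mu\nu}\,\varphi_i=\rho f_{\mu\nu}\,.
\]
The function $f_{\mu\nu}$ has mean zero and is built from coefficients of lower degree. By induction on the degree, $\|f_{\mu\nu}\|_\infty\lesssim1$.

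If $[\mu-\nu]=[i]$ with $i\in S$, set $\mathcal P_{i,\mu\nu}=(f_{\mu\nu})_i$ and $(W_{\mu\nu})_i=0$. For all the other modes $a$, set
\[
(W_{\mu\nu})_a=\frac{\rho\,(f_{\mu\nu})_a}{(\mu-\nu)\cdot\Omega-\Omega_a}\,.
\]
Then $W_{\mu\nu}\in\cD$. By (N1) and \eqref{sum}, $\sum_a|(W_{\mu\nu})_a|\lesssim1$. So $\|W_{\mu\nu}\|_\infty\lesssim1$, which closes the induction.

It follows that the coefficients $U_{\mu\nu}$ of $U$ belong to $\cD$ and are bounded in $L^\infty$, and that $\mathfrak r$ has no terms of degree at most $6$. On each edge, the latter statement reads
\[
-\partial_x^2U_{\mu\nu}=\big((\mu-\nu)\cdot\Omega\big)U_{\mu\nu}+\rho\,\Phi_{\mu\nu}\,,
\]
where $\Phi_{\mu\nu}$ is a polynomial with bounded constant coefficients in the $U_{\mu'\nu'}$ and their conjugates. Since $(\mu-\nu)\cdot\Omega=O(L^2)$, interpolation and induction on $k$ give $|U_{\mu\nu}|_k\lesssim1$.

The terms of higher degree in $\mathfrak r$ come from $\rho\,\mathcal P$ and $\rho\,\cN(U)$. Hence $\mathfrak r/\rho$ is a real analytic function of $\alpha$, bounded in each norm $|\cdot|_k$ on a fixed ball, and vanishing to order $7$ at the origin. Each time derivative costs a factor $O(L^2)$, by \eqref{alphaeq}.
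\finprf

We now solve \eqref{alphaeq}. Put $\tau=|\rho\Gamma|\eta t/L$ and
\[
\alpha_{\bx_j}=\pm\eta\,e^{-i\omega_{\bx_j}t}(-i)^jX_j(\tau)\,,\qquad\alpha_{\by_j}=\pm\eta\,e^{-i\omega_{\by_j}t}\,Y_j(\tau)\,,
\]
where $\pm$ is the sign of $\rho\Gamma$, and $X_j,Y_j$ are complex for the moment. By \eqref{exact}, the oscillating factors cancel from \eqref{alphaeq}. The only quadratic monomials allowed in $\mathcal P$ are
\[
\alpha_{\bx_j}\alpha_{\by_j}\ \text{ in }\mathcal P_{\bx_{j+1}}\,,\qquad\alpha_{\bx_{j+1}}\bar\alpha_{\by_j}\ \text{ in }\mathcal P_{\bx_j}\,,\qquad\alpha_{\bx_{j+1}}\bar\alpha_{\bx_j}\ \text{ in }\mathcal P_{\by_j}\,.
\]
By \eqref{F2} and \eqref{link}, each has the coefficient $(\Gamma\gamma_j+o(1))/L$. In the time $\tau$, the detuning contributes $O(\rho/(\eta L))$ and the terms of higher degree contribute $O(\eta L)$. By \eqref{scales}, the vector field for $(X,Y)$ therefore converges, locally uniformly, to a polynomial vector field whose restriction to real vectors is \eqref{toy}.

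Take the initial values from Proposition \ref{transport}. By continuous dependence, $(X,Y)$ converges uniformly on $[0,\tau_*]$ to the solution found there. In particular,
\begin{equation}\label{T}
|\alpha(t)|\lesssim\eta\quad\text{for }0\le t\le T:=\frac{\tau_*L}{|\rho\Gamma|\eta}\,.
\end{equation}

\subsection{The true solution}

We first adjust the initial datum. The following lemma is proved in Appendix \ref{appB}.

\begin{lemma}\label{compat}
Let $L\ge1$ and $0<\epsilon\le1$, and let $f$ satisfy $|f|_k\lesssim1$ for all $k$. Suppose that, for $j\le m$, the jumps of $f^{[j]}$ at the vertices are $O(\epsilon L^{2j})$ and its Kirchhoff sums are $O(\epsilon L^{2j+1})$. Then there is an $m$-compatible $\tilde f$ with $|\tilde f-f|_k\lesssim\epsilon$ for all $k$. The constants are locally uniform in $(\ell,w)$.
\end{lemma}

Define $q_{\rm app}$ by \eqref{gauge}, with $u=U(\alpha(t))$, with $\Theta(0)=0$ and with $\dot\Theta$ given by the formula following \eqref{gauge}. It solves \eqref{nls} up to the error $\varepsilon e^{-i\Theta}(\mathfrak r-iA^{-1}\Im\av{\bar U\mathfrak r})$. By Lemma \ref{approx} and induction on $j$,
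\[
\big|\partial_t^jq_{\rm app}(0)-q_{\rm app}(0)^{[j]}\big|_k\lesssim\varepsilon\eta^7L^{2j}\,.
\]
All the time derivatives of $q_{\rm app}$ belong to $\cD$. So Lemma \ref{compat} provides an $m$-compatible datum $q(0)$ with
\begin{equation}\label{datum}
|q(0)-q_{\rm app}(0)|_k\lesssim\varepsilon\eta^7\qquad\text{for all }k\,.
\end{equation}
Let $q$ be the corresponding solution. Its $L^2$ norm is $\varepsilon(1+O(\eta^7))$. Define $u$ by \eqref{gauge}, with this norm in place of $\varepsilon$. Then $u$ solves \eqref{ueq} up to an error $O(|\rho|\eta^7)$ in $L^2$, as long as it is small in $L^\infty$. Put $\psi=\cB u-W(\alpha(t))$.

\begin{proposition}\label{stability}
For large $L$, we have $\|\psi(t)\|\lesssim\eta^5$ on $[0,T]$.
\end{proposition}
\prf By \eqref{datum}, $\|\psi(0)\|\lesssim\eta^7$. We argue by continuity, assuming that $\|\psi\|\le\eta^4$.

\medskip\noindent\textit{Step 1: the equation for $\psi$.} We have $\|\partial_xq(0)\|\lesssim\varepsilon\eta L\le\varepsilon$. Conservation of mass and energy and the Gagliardo--Nirenberg inequality then give $\|\partial_xu\|\lesssim1$. Also $\|\partial_xU\|\lesssim\eta L\le1$. Therefore
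\[
\|\psi\|_\infty\lesssim\|u-U\|_\infty\lesssim\|u-U\|^{1/2}\lesssim\eta^2.
\]
Let $\cL(t)$ be the differential of $F_2$ at $\sum_i\alpha_i(t)\varphi_i$. It has norm $O(\eta)$ on $L^2$. By \eqref{F3} and Lemma \ref{approx},
\begin{equation}\label{psieq}
(i\partial_t-\Omega)\psi=\rho\,\cL\psi+\mathcal E\,,\qquad\|\mathcal E\|\lesssim|\rho|\big(\eta^2\|\psi\|+\eta^7\big)\,.
\end{equation}
The bound $O(\eta)$ for $\cL$ is too large by a factor $L$ to be integrated up to time $T$. We remove the non-resonant part of $\cL$ by a change of unknown.

\medskip\noindent\textit{Step 2: three kinds of terms.} By \eqref{F2}, $(\cL\psi)_a$ is a sum of terms $\mathfrak g\,\alpha_i^\iota\psi_b^{\iota'}$ with $i\in S$ and $|\mathfrak g|\lesssim|G_{aib}|$. To each term we attach the divisor
\[
\Delta=\Omega_a-\iota\Omega_i-\iota'\Omega_b\,.
\]
There are $O(1)$ choices of $(i,\iota,\iota')$. Fix one, and view the terms as a matrix in $(a,b)$. By \eqref{sum}, each row and each column has $O(1)$ entries with $|\Delta|\le1$. We distinguish three cases.
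\begin{enumerate}
\item[(a)] $|\Delta|>1$. By \eqref{sum} and Schur's test, the matrix $\mathfrak g/\Delta$ has norm $O(1)$.
\item[(b)] $|\Delta|\le1$ and $\min(k_a,k_b)<c_0L$. We may assume that $c_0<\frac12$. Then $\Omega_i$ and the larger of $\Omega_a,\Omega_b$ enter $\Delta$ with opposite signs, so (N2) applies. Together with \eqref{Gres}, it shows that $\mathfrak g/\Delta$ has norm $O(|\rho|^{-1}\log^2L)$.
\item[(c)] $|\Delta|\le1$ and $\min(k_a,k_b)\ge c_0L$. By \eqref{Gres}, the matrix $\mathfrak g$ has norm $O(1/L)$.
\end{enumerate}

\noindent\textit{Step 3: conclusion.} Let $\cL_{\rm res}$ be the sum of the terms of type (c), and define
\[
(\cK\psi)_a=\rho\sum_{\rm(a),(b)}\frac{\mathfrak g}\Delta\,\alpha_i^\iota\psi_b^{\iota'}\,.
\]
By Step 2, $\|\cL_{\rm res}\|\lesssim\eta/L$ and $\|\cK\|\lesssim\eta\log^2L$. Apply $i\partial_t-\Omega_a$ to $(\cK\psi)_a$. The linear oscillations of $\alpha$ and $\psi$ produce the factor $-\Delta$, and this cancels the terms (a) and (b) in \eqref{psieq}. The remaining contributions contain either $\rho\,\mathcal P_i=O(|\rho|\eta^2)$ or the right-hand side of \eqref{psieq}. Thus $\tilde\psi=\psi+\cK\psi$ satisfies
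\[
\|(i\partial_t-\Omega)\tilde\psi\|\lesssim|\rho|\Big(\frac\eta L+\eta^2\log^2L\Big)\|\psi\|+|\rho|\eta^7\lesssim\frac{|\rho|\eta}L\|\tilde\psi\|+|\rho|\eta^7,
\]
where we used \eqref{scales} and the fact that $\|\tilde\psi\|$ is comparable to $\|\psi\|$. By \eqref{T}, $T|\rho|\eta/L=O(1)$. Duhamel's formula and Gronwall's lemma now give
\[
\|\psi\|\lesssim\eta^7+T|\rho|\eta^7\lesssim L\eta^6\le\eta^5.
\]
This improves the assumption $\|\psi\|\le\eta^4$ and completes the proof.
\finprf

\subsection{End of the proofs}\label{end}

\noindent\underline{Proof of Proposition \ref{core}:}\ We write $C_*$ for constants that depend only on the graph, $\ell$, $w_*$, $\theta(0)$ and $I$. In particular they do not depend on $M$, $R$ or $n$.

By Lemma \ref{approx} and \eqref{datum},
\[
q(0)=\varepsilon A+\varepsilon\sum_{i\in S}\alpha_i(0)\varphi_i+o(\varepsilon\eta)
\]
in every norm $|\cdot|_k$. By interpolation, the remainder has $H^s$ norm $o(\varepsilon\eta L^s)=o(1)$. Also $\varepsilon\to0$. The exponentials $e^{ik_ix}$, $i\in S$, are orthogonal on each edge, because $k_i-k_{i'}\in\Lambda\ZZ$. Hence
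\[
\Big\|\sum_i\alpha_i\varphi_i\Big\|_s^2\le C_*\sum_ik_i^{2s}|\alpha_i|^2.
\]
This is direct for integer $s$, and follows by interpolation otherwise. With \eqref{pyth} and Proposition \ref{transport}, we obtain
\begin{equation}\label{upper}
\|q(0)\|_s^2\le C_*c_s^2\,(n^s+R^2Mn)+o(1)\,.
\end{equation}

At time $T$, Proposition \ref{stability} gives
\[
e^{i\Theta}q(T)=\varepsilon\,(\text{constant})+\varepsilon\sum_{i\in S}\alpha_i(T)\varphi_i+o(\varepsilon\eta)\quad\text{in }L^2,
\]
with a bounded constant. Choose an edge $e$ on which $C_e\ne0$ at $w_*$, and $\chi_1\in C_c^\infty(0,\ell_e)$ with $\int\chi_1=1$. We test $q(T)$ against
\[
\Psi(x)=\eta^{-1}\chi_1(x)\sum_{j\ge Mn}\alpha_{\bx_j}(T)\,e^{ik_{\bx_j}x}.
\]
The frequencies $0$ and $\pm k_i$, $i\in S$, are at mutual distances $\gtrsim L$, and the Fourier transform of $\chi_1$ decays rapidly. So, for large $L$,
\[
\Big|\int_eq(T)\bar\Psi\,dx\Big|\ge\frac{\varepsilon\eta}{C_*}\,,\qquad\|\Psi\|_{H^{-s}(\RR)}\le C_*L^{-s}(Mn)^{-s/2}.
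\]
The first bound uses the last inequality of Proposition \ref{transport}, and the second uses \eqref{pyth}. By duality,
\begin{equation}\label{lower}
\|q(T)\|_s\ge C_*^{-1}c_s\,(Mn)^{s/2}.
\end{equation}

We can now fix the parameters, taking the same $C_*$ in \eqref{upper} and \eqref{lower}. Choose $M$ with $M^{1/2}>2C_*^{3/2}K/\delta$, and take $R$ from Proposition \ref{transport}. Then take $n$ so large that this proposition applies and $R^2Mn\le n^s$ for all $s\in I$. This is possible because $\min I>1$. Choose $\xi_0$ by Lemma \ref{generic}, and set $c_s=\delta/(2C_*^{1/2}n^{s/2})$. For large $L$, \eqref{upper} and \eqref{lower} give \eqref{explosion} for every $s\in I$. Finally, $w(p)\to w_*$ as $L\to\infty$.
\finprf

\noindent\underline{Proof of Theorem \ref{main}:}\ We now let $\ell$ vary as well. Multiplying $q$ by a constant, we may assume that $g=\pm1$. Fix $g$, $\delta$, $K$ and $m$. We claim that the set of $(\ell,w,s)$ for which \eqref{explosion} holds, with some $m$-compatible datum and some $T$, is open.

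Let $f$ be such a datum, let $q$ be its solution, and let $(\ell^\nu,w^\nu,s^\nu)\to(\ell,w,s)$. Rescale all the edges to $[0,1]$. For the new parameters, $f$ violates the compatibility conditions by amounts that tend to zero. Lemma \ref{compat} with $L=1$ gives $m$-compatible data $f^\nu$ that converge to $f$ with all derivatives. So $\|f^\nu\|_{s^\nu}<\delta$ for large $\nu$.

The solutions $q^\nu$ are bounded in $H^1$ by the conservation laws, and $\partial_tq^\nu$ is bounded in the dual of the form domain. By compactness, a subsequence converges uniformly on $[0,T]\times\cG$ to a weak solution with datum $f$ and bounded $H^1$ norm. Such a solution is unique, by Gronwall's lemma in $L^2$. Hence $q^\nu(T)\to q(T)$ in $L^2$. By Fatou's lemma, $\liminf\|q^\nu(T)\|_{s^\nu}\ge\|q(T)\|_s>K$. This proves the claim.

Cover $(1,\infty)$ by countably many compact intervals $I$, each contained in some $(1+\beta,1+3\beta)$. Let $\mathcal U$ be the set of $(\ell,w)$ for which \eqref{explosion} can be achieved for every $s\in I$. It is open, because $I$ is compact. Let $\ell$ have rational ratios and entries that are not all equal. By Lemma \ref{dense} and Proposition \ref{core}, $\{w:(\ell,w)\in\mathcal U\}$ is dense. Such $\ell$ are dense, so $\mathcal U$ is dense as well.

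Let $\cR$ be the intersection of the sets $\mathcal U$ over all $I$, over $g=\pm1$, and over all integers $m\geq0$ and $K\ge1$, with $\delta=1/K$. Both assertions follow from Baire's theorem.
\finprf

\section{Comparison with previous results}\label{compare}

\subsection{Inverse scattering on graphs}

At a vertex, the functions $\sqrt{w_e}\,q_e$ solve NLS with the couplings $g/w_e$. They satisfy the self-adjoint condition of \cite{KS}, used in \cite[Section 6]{Caud}, whose unitary matrix is the reflection fixing the vector $(\sqrt{w_e})_e$. This is the model of \cite{Sob}.

There is no conflict between Theorem \ref{main} and the reconstruction theorem of \cite{Caud}, or its counterpart on an interval \cite{FI}. These results represent a solution in terms of its own boundary values, and they remain applicable edge by edge. Corollary \ref{nolaw} limits what the programme proposed in \cite{Caud} for finite graphs can deliver. For $(\ell,w)\in\cR$, no choice of conserved spectral data can control a Sobolev norm above the energy. There is also no conflict with the conservation laws of \cite{Sob}, which are derived for solutions assembled from copies of one solution on the line.

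\subsection{Equal weights}

If $\cG$ is a path or a cycle with equal weights, the two terms of \eqref{Gamma} at each interior vertex cancel, and $\Gamma=0$. This is as it must be, since the problem then reduces to NLS on a circle.

The proof does say something about branched graphs with equal weights. Fix $s,\delta,K,m$ and take the graph of Remark 1. The set of weights for which \eqref{explosion} holds is open and dense, so it contains a rational ratio $w_1/w_2=N_1/N_2\in(1,2)$. Copy the solution onto $N_1$ edges of length $1$ and $N_2$ edges of length $2$. This gives a solution on a star graph with the standard Kirchhoff condition. So any prescribed amplification factor of the $H^s$ norm occurs on some standard star graph. The number of edges, however, depends on the factor.

\subsection{Growth of Sobolev norms}

The statement \eqref{explosion} is modelled on \cite{CKSTT}. So is the general plan of combining a resonant set of modes, a finite-dimensional model and an approximation argument. Time estimates on the two-dimensional torus were obtained in \cite{GK}, and Hani \cite{Hani} studied cascades near plane waves. Giuliani and Guardia \cite{GG} treated irrational tori by Diophantine approximation. Our selection of well approximable weights is in the spirit of their work. Unbounded orbits exist on $\RR\times\mathbb T^2$ \cite{HPTV}, and infinite cascades on the square torus have recently been announced \cite{Chen}.

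All these results use resonances between wave vectors in at least two dimensions. In one dimension, cascades have been found for equations with a different dispersion, such as the Szeg\H o equation \cite{GeGr}, the half-wave equation \cite{Chen2} and a fractional quasilinear NLS \cite{MM}. The last of these works also relies on transport in frequency space, though of a different origin. Here the dispersion and the nonlinearity are those of the integrable equation, and the vertices alone create the resonances.

Our solutions remain close to a constant solution in the energy space. This agrees with the orbital stability of small constant solutions on compact graphs \cite{CDS}.

\section*{Conclusions}

We have shown that the cubic NLS equation on a generic weighted compact graph admits no a priori bound in any Sobolev space above the energy space. The Lax pair is present on every edge, but one vertex is enough to destroy the confinement that it provides on the circle. The obstruction is measured by the cubic vertex sum \eqref{Gamma}.

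Three limitations should be stated. First, the theorem is generic in the sense of Baire. It does not cover prescribed weights, and in particular not equal weights on a fixed branched graph, because one weight is needed to tune the chain. Second, we obtain arbitrarily large finite growth, not a single unbounded orbit. The second condition in \eqref{scales} forces the mass to tend to zero as the frequencies increase, so the construction cannot be iterated as it stands. Third, all our edges are finite. The cascade uses repeated passages through the vertices, and we make no claim about graphs with half-lines.

\section*{Appendix}
\appendix

\section{Proof of Lemma \ref{dense}}\label{appA}

We first find one regular weight vector. As $\cG$ is connected and the lengths are not all equal, there are two adjacent edges with $\ell_1>\ell_2$. They form a path. On this path alone, with Neumann ends and weights $w_1\ne w_2$, consider the equation
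\[
w_1\tan\theta\ell_1+w_2\tan\theta\ell_2=0\,.
\]
Its left-hand side increases from $-\infty$ to $+\infty$ between $\pi/(2\ell_1)$ and the next pole, which is at most $\pi/(2\ell_2)$. Let $\theta$ be the root in this interval. Then $0<\theta h<\pi/2$ and $b_2=\tan\theta\ell_2>0$, so $\partial\theta/\partial w_2\ne0$.

The function equal to $\cos\theta(\ell_j-x)/\cos\theta\ell_j$ on edge $j$ is an eigenfunction of the path, and its eigenvalue is simple. With $b_1=\tan\theta\ell_1$, the corresponding $\Gamma$ is a nonzero multiple of
\[
w_1b_1^3+w_2b_2^3=w_2b_2^3\,(1-w_2^2/w_1^2)\ne0\,.
\]

Now give all the other edges of $\cG$ the same weight $\epsilon$. The matrix $P$ depends smoothly on $(w_1,w_2,\epsilon)$ up to $\epsilon=0$. At $\epsilon=0$ it is block triangular. One diagonal block is the matrix of the path, and the other does not depend on $(w_1,w_2)$. After a small change of $w_2$, the number $\cos\theta h$ is not an eigenvalue of the second block, so it is a simple eigenvalue of $P$.

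This eigenvalue, its eigenvector and $\partial\theta/\partial w_2$ are continuous at $\epsilon=0$. The other edges contribute $O(\epsilon)$ to \eqref{Gamma}. So, for small $\epsilon>0$, we obtain a regular vector $w^0$.

Finally, join $w^0$ to an arbitrary $w^1\in(0,\infty)^N$ by a segment. By Rellich's theorem, the eigenvalues and normalised eigenvectors of $P$ can be chosen analytic along the segment. The distinguished eigenvalue is simple at $w^0$, hence at all but finitely many points. It stays in $(-1,1)$, because $\pm1$ are either absent or simple eigenvalues for all $w$. The number $\Gamma$ is analytic along the segment. So is the expression for $\partial\theta/\partial w_2$ given by first-order perturbation theory. Neither vanishes at $w^0$. Hence all but finitely many points of the segment are regular, and $w^1$ is a limit of regular vectors.
\finprf

\section{Proof of Lemma \ref{compat}}\label{appB}

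By \eqref{nls}, $f^{[j]}$ equals $i^j\partial_x^{2j}f$ plus a polynomial in $f$, $\bar f$ and their derivatives, in which each monomial carries at most $2j-2$ derivatives. Call the continuity of $f^{[j]}$ the condition of order $2j$, and its Kirchhoff relation the condition of order $2j+1$. The condition of order $k$ involves the derivatives of $f$ at the vertices only up to order $k$, and it is affine in those of order $k$. If its defect is $O(\epsilon L^k)$, it can be restored by changing the derivatives of order $k$ by $O(\epsilon L^k)$.

Let $\chi_0$ be a smooth cutoff that equals $1$ near $0$ and is supported in $[0,\frac12\min_e\ell_e)$. For $k=0,1,\dots,2m+1$ in turn, add at each end of each edge a function
\[
c\,(Lx)^k\chi_0(Lx)\,,\qquad c=O(\epsilon)\,,
\]
where $x$ is the distance to the vertex. This changes only the $k$-th derivative at that end. So the constants $c$ can be chosen to restore the condition of order $k$ without affecting the conditions of lower order. The added functions are $O(\epsilon)$ in every norm $|\cdot|_{k'}$. Hence the defects of order $k'>k$ remain $O(\epsilon L^{k'})$, and the procedure continues to the end.
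\finprf

\end{document}
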